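\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[authoryear]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{openprob}{Open Problem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Welf}{\mathrm{Welfare}}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{High-Welfare Matching Markets with Negative Values and Hidden Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study matching with money when values may be negative and agents must pay, unobserved, to discover them.
Our main result is a budget-balanced, individually rational mechanism with an equilibrium that attains a constant fraction of first-best welfare when \emph{both} endpoints of every edge search.
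The search processes are private information and may include multiple stages, optional inspection and joint interviews.
When only one endpoint of each edge inspects, we give a simple prior-free mechanism that attains a constant fraction in \emph{every} equilibrium in which one side plays its dominant strategy.
This answers the open problem of \citet{bw22} for types that are independent across agents.
The two-sided result also assumes independence across an agent's edges, and the one-sided result does not.
We further show that with two-sided search, no stability assumption can rescue the Marshallian Match, and that any mechanism letting agents walk away from a match can lose all welfare.
\end{abstract}

\section{Introduction}

Before a job market can decide who works where, its participants must find out what they want.
Employers screen applicants and applicants investigate employers.
This effort is costly, the market cannot observe it, and it often shows that a match is worse than no match at all.
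A good mechanism must therefore coordinate search, and it must do so while both sides bargain over the wage.

\citet{bw22} showed that a descending-price mechanism, the Marshallian Match, does this within a constant factor when all values are nonnegative.
That assumption excludes job markets, because working is costly.
They asked for a mechanism and a well-justified stability assumption that give constant-factor welfare in the Bayes-Nash setting with general values.
Later, \citet{bw24} found that negative values make two-sided inspection difficult even for a planner.
They gave a $1/4$-approximation algorithm for that problem, with no incentive constraints.

With negative values, welfare becomes \emph{gains from trade}, and full efficiency is impossible \citep{ms83}.
A line of work from \citet{dmsw22} to \citet{bcwwx26} has shown that a constant fraction, and in fact one half, can be attained in quite general markets.
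In all of those markets the agents already know their values.
Search adds a new obstacle.
Inspection can consume nearly the whole surplus of a match, so losing a constant fraction \emph{after} inspection can leave nothing.

\subsection{Our results}

Throughout, values may have either sign, the graph need not be bipartite, and types are independent across agents.
The benchmark $\Opt$ is the welfare of a planner who knows all types and directs all search adaptively.

\paragraph{One-sided inspection.}
Suppose that on each edge at least one endpoint knows her value.
This includes markets with no inspection.
An agent's values, inspection costs and value distributions are private and may be arbitrarily correlated across her edges.
In the \emph{Posted Match}, a coin chooses one side to post offers, and the agents on the other side take turns searching among them.
Searchers have a dominant strategy, and our only stability assumption is that they use it.

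\begin{theorem*}
With one-sided inspection, the Posted Match has a Bayes-Nash price of anarchy of at least $1/48$ when searchers use their dominant strategy.
The mechanism does not use the prior, and payments pass directly between matched partners.
\end{theorem*}

\paragraph{Two-sided search.}
When both endpoints inspect, simple rules fail.
We give a single edge on which every strategy profile of the Marshallian Match has nonpositive welfare while $\Opt>0$.
We give another on which the same holds in every equilibrium of every mechanism that allows agents to refuse a match at no charge.
Nevertheless, a constant fraction is attainable.

\begin{theorem*}
Let every endpoint of every edge have an arbitrary private search process, drawn independently.
There is an ex post budget-balanced mechanism with an interim individually rational Bayes-Nash equilibrium of welfare at least $\Opt/32$.
\end{theorem*}

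The equilibrium withstands all deviations, including searching early, skipping an inspection and misreporting its outcome.
To our knowledge this is the first constant-factor guarantee for strategic two-sided search with negative values.
No constant above $1/2$ is possible, even on one edge without inspection \citep{lqrw26}.
The theorem covers simultaneous, multi-stage and optional inspection, three extensions that \citet{bw22} list as future work.

\paragraph{Proof ingredients.}
For the Posted Match, we use equilibrium utilities as dual variables for the matching constraints.
The surplus left on an edge after paying these duals is that of a bilateral trade.
A poster who insists on a margin of several times her equilibrium utility is rarely matched, so she can pursue all of these trades at once.

For two-sided search, the mechanism makes no attempt to verify reports.
It prices them so that each agent's messages have the \emph{distribution} that honest play would produce.
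Everyone else then faces a known random process.
An agent can still gain by choosing when to send which message, and this gain is an information rent that the mechanism must fund.
We assign two roles at random, so that the rent an agent costs in one role cancels exactly against the surplus she creates in the other.

\paragraph{What remains open.}
Neither theorem allows correlation between different agents' types, which the model of \citet{bw22} permits.
The two-sided mechanism uses the prior and is not computationally efficient.
Its guarantee concerns one equilibrium, and it needs independence across edges.
Section~\ref{sec:discussion} explains where this last assumption enters.

\subsection{Related work}

The closest work on search is that of \citet{bw22,bw24}, which builds on \citet{weitzman79} and \citet{kww16}.
\citet{blw25} treat general Markov search processes and obtain mechanisms for one-sided auctions.
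We use their observation that an optimal policy splits into local policies.
Efficient mechanisms with information acquisition or dynamic private information are known \citep{bv02,as13}, but by \citet{ms83} they cannot in general be both budget-balanced and interim individually rational.

The closest work on gains from trade is that of \citet{bcwwx26}.
They obtain the tight factor $1/2$ for multidimensional markets without search, in the truthful equilibrium of a prior-dependent mechanism.
Earlier results cover single-dimensional matching markets \citep{brtw26,blwz26,bwz26} and a single multidimensional buyer with independent items \citep{cgmz21}.
\citet{dr26} bound all sequential equilibria of offering mechanisms in bilateral trade with interdependent values.
Our constants are smaller than $1/2$.
What we add is hidden search and, in the one-sided case, a prior-free guarantee for all equilibria of a multidimensional market.

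We borrow several tools.
Choosing the proposing side by a coin is due to \citet{bcwz17}.
Lemma~\ref{lem:bilateral} is the inequality of \citet{dmsw22}, with a proof following \citet{hw25}.
Insisting on a margin is the threshold idea behind prophet inequalities \citep{sc84}.
Prices that preserve a distribution of reports come from the replica-surrogate reductions of \citet{hkm11} and \citet{bh11}, which we apply to whole conversations with hidden actions.
Our rule for processing edges is a greedy contention resolution scheme \citep{fsz16}, and the final balancing of the budget follows \citet{as13}.

\section{Preliminaries} \label{sec:prelim}

The $n$ agents are the vertices of a graph $G=(V,E)$.
For each neighbor $j$, agent $i$ owns a \emph{box} $(r_{ij},D_{ij})$.
By paying $r_{ij}\ge0$ she \emph{inspects} it and privately learns her value $v_{ij}\sim D_{ij}$ for matching with $j$.
Each $D_{ij}$ has finite support in $\mathbb{R}$, and values are independent given the boxes.
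An agent may inspect at any time without being observed.
If she is matched to $j$ without having inspected, she must inspect then.
A box is \emph{trivial} if its cost is zero and its distribution is a point mass.

The \emph{type} $t_i$ lists the boxes of $i$ and is known only to her.
Types are drawn independently from commonly known distributions with finite support.
An agent's utility is the value of her match (zero if she has none), minus her inspection costs, minus her payment.
$\Welf$ is the expected sum of match values minus inspection costs, which equals total utility plus revenue.
$\Opt$ is the largest welfare of a planner who knows the types, directs and observes all inspections, and forms a matching.

\paragraph{Covered call values.}
The \emph{strike price} $\sigma_{ij}$ is the least solution of $\E(v_{ij}-\sigma_{ij})^+=r_{ij}$.
The \emph{covered call value} is $\kappa_{ij}=\min\{\sigma_{ij},v_{ij}\}$.
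Let $I_{ij}$ and $A_{ij}$ indicate that $i$ inspects $j$ and that $i$ is matched to $j$.
Agent $i$ \emph{exercises in the money} if $A_{ij}=1$ whenever $I_{ij}=1$ and $v_{ij}>\sigma_{ij}$.

\begin{lemma}[\citealp{kww16}] \label{lem:kww}
For fixed types and any process of inspecting and matching,
$\E[A_{ij}v_{ij}-I_{ij}r_{ij}]\le\E[A_{ij}\kappa_{ij}]$,
with equality if $i$ exercises in the money.
\end{lemma}

The lemma holds for values of either sign. Applying it to the planner gives
\begin{equation} \label{eq:opt}
\Opt\le \E\max_{M}\sum_{\{i,j\}\in M}(\kappa_{ij}+\kappa_{ji}),
\end{equation}
where $M$ ranges over matchings.

\paragraph{Bilateral trade.}
Suppose an agent with value $x$ offers a payment $\beta$ to a partner whose value $Y$ has finite support.
The partner accepts if $Y+\beta\ge0$.
The best expected profit is
\[ \Pi_Y(x)=\max_{\beta}\,(x-\beta)\Pr[Y+\beta\ge0]\ \ge 0 . \]
If $\Pi_Y(x)>0$, let $\beta_Y(x)$ be a maximizer. It lies in the support of $-Y$ and is less than $x$.
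Otherwise let $\beta_Y(x)=-\infty$, meaning no offer.
The function $\beta_Y$ is nondecreasing.
Indeed, if $x<x'$ have optimal acceptance probabilities $q,q'>0$, then adding the two optimality inequalities gives $(x'-x)(q'-q)\ge0$.

\begin{lemma}[\citealp{dmsw22,hw25}] \label{lem:bilateral}
If $X$ and $Y$ are independent with finite support, then
$\E(X+Y)^+\le 2\E\Pi_Y(X)+2\E\Pi_X(Y)$.
\end{lemma}
\begin{proof}
For $q\in(0,1]$ let $Y(q)=\max\{y:\Pr[Y\ge y]\ge q\}$.
Fix $x$, and let $f(q)=(x+Y(q))^+$, with $f(q)=0$ for $q>1$.
Then $\frac12\E(x+Y)^+=\int_0^1(f(q)-f(2q))\,dq$.
Let $Q=\Pr[x+Y>0]$, so that $f$ is positive exactly on $(0,Q]$.
The range $q\in(Q/2,Q]$ contributes at most $\frac Q2(x+Y(Q/2))\le\Pi_Y(x)$.
The range $q\le Q/2$ contributes at most
\[ \int_0^{1/2}\big(Y(q)-Y(2q)\big)\,\one[x+Y(2q)\ge0]\,dq . \]
Now average over $x\sim X$.
The integrand becomes the profit of an agent with value $Y(q)$ who offers $Y(2q)$, which is at most $\Pi_X(Y(q))$.
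\end{proof}

\section{Results for One-Sided Inspection} \label{sec:one}

In this section each edge has a designated \emph{informed} endpoint, whose box on that edge is trivial for all of her types.
The mechanism knows the graph and these designations, and nothing else.

\subsection{The Posted Match}

If $G$ is bipartite, use its two sides.
Otherwise, split the agents into two sides by independent public fair coins and ignore edges within a side.
An \emph{offer} $b_{ij}$ is a payment from $i$ to $j$ upon matching.
It may be negative, and $-\infty$ means no offer.

\begin{enumerate}
\item A public fair coin makes one side \emph{posters} and the other \emph{searchers}.
Each poster is independently and secretly \emph{benched} with probability $1/3$, and then takes no further part.
\item Each remaining poster $i$ privately makes an offer to each neighbor $j$.
The offer is \emph{tentative} if $j$ is the informed endpoint, and \emph{firm} otherwise.
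\item Searchers take turns in a fixed order.
On her turn, a searcher sees her offers from the posters who are still unmatched.
She may inspect boxes and \emph{call} offers until she is matched or stops.
Calling a firm offer makes the match at that price.
When a tentative offer is called, the poster either confirms it, which makes the match, or replaces it by a lower firm offer.
\end{enumerate}
A poster observes only the calls that she receives.

\paragraph{Intuition.}
Tentative offers let a poster postpone inspection until her partner is committed.
Benching ensures that the market without any given poster occurs with constant probability.
A searcher's equilibrium utility then bounds the competition that this poster must beat.

\paragraph{The searcher's strategy.}
Searcher $j$ gives a current offer $b$ from $i$ the priority $\sigma_{ji}+b$ if her box is unopened, and $\kappa_{ji}+b$ otherwise.
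Trivial boxes count as opened.
In the \emph{straightforward} strategy she repeatedly takes the offer of highest priority, breaking ties by a fixed order on posters.
She stops if its priority is not positive, inspects if its box is unopened, and otherwise calls it.

Define the \emph{final offer} $\hat b_{ij}$ to be the original offer if it is firm or would be confirmed, and its replacement otherwise.
A poster sees only her own calls.
So once the posters' randomness is fixed, all final offers to $j$ are determined at the start of her turn.

\begin{lemma} \label{lem:search}
A straightforward searcher $j$ matches with an unmatched poster maximizing $\kappa_{ji}+\hat b_{ij}$ if this maximum is positive, and otherwise stays unmatched.
Her expected utility is $\E\max\{0,\max_i(\kappa_{ji}+\hat b_{ij})\}$, and no strategy does better, whatever the other agents do.
If she does not match with $i$, then deleting the offer of $i$ does not change her actions on the other offers.
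\end{lemma}
\begin{proof}
The priority of $i$ is always at least $\kappa_{ji}+\hat b_{ij}$, and equals it when a match with $i$ occurs.
This gives the first claim.
She inspects only for firm offers.
If she finds $v_{ji}>\sigma_{ji}$, the priority is unchanged and she calls at once, so she exercises in the money.
Lemma~\ref{lem:kww} gives both her utility and the same upper bound for every other strategy.
Finally, an action on one offer never changes the priority of another.
\end{proof}

This description of optimal search is familiar from \citet{kww16} and \citet{cdk18}.

\begin{definition}
A \emph{straightforward equilibrium} is a Bayes-Nash equilibrium in which searchers use the straightforward strategy.
\end{definition}

To guarantee existence, offers can be restricted to a grid.
Let $\eta>0$, and let $H$ be a multiple of $\eta$ that bounds all absolute values.
If finite offers must be multiples of $\eta$ in $[-H,H]$, then the posters play a finite game, so a straightforward equilibrium exists.
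Our proof covers both grid offers and real offers.

\subsection{The deviation and the welfare guarantee}

Fix the two sides and a straightforward equilibrium.
With real offers, let $\eta>0$ be arbitrary.
Let $P_i(t_i)$ be the expected utility of type $t_i$ as an unbenched poster, and $S_i(t_i)$ her expected utility as a searcher.
Both are nonnegative, and
\begin{equation} \label{eq:welf}
\Welf=\frac12\sum_i\E\Big[\frac23P_i+S_i\Big].
\end{equation}
Define
\[ y_i=4P_i(t_i)+12S_i(t_i)+\eta, \qquad X_{ij}=\kappa_{ij}-y_i . \]
The variables $X_{ij}$ and $X_{ji}$ are independent.
Write $\Pi_{ij}$ and $\beta_{ij}$ for $\Pi_Y$ and $\beta_Y$ with $Y=X_{ji}$.

\paragraph{The deviation strategy.}
Let $b'_{ij}(z)$ be $\beta_{ij}(z-y_i)$, rounded up to a multiple of $\eta$.
When it is finite and $z\le H$, it lies in $[-H,H]$.
Poster $i$ opens with the offer $b'_{ij}(\sigma_{ij})$.
If a tentative offer is called, she inspects.
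She confirms if $b'_{ij}(\kappa_{ij})=b'_{ij}(\sigma_{ij})$, and otherwise lowers the offer to $b'_{ij}(\kappa_{ij})$.
On edges where her offer is firm from the start, her box is trivial and $\sigma_{ij}=\kappa_{ij}$.
So her final offer is always $b'_{ij}(\kappa_{ij})$, and she exercises in the money.

\begin{lemma} \label{lem:deviation}
For every agent $i$ and type $t_i$, summing over neighbors on the other side,
\[ \sum_j\E[\Pi_{ij}(X_{ij})\mid t_i]\le 2P_i(t_i). \]
\end{lemma}
\begin{proof}
Condition on $t_i$ and on $i$ being an unbenched poster, and let her deviate.
Let $M_j$ be the event that she matches with $j$.
On $M_j$, the quantity $m_j=X_{ij}-\beta_{ij}(X_{ij})$ is positive, and
$\kappa_{ij}-b'_{ij}(\kappa_{ij})\ge m_j+4P_i$.
Lemma~\ref{lem:kww} and the equilibrium condition give
\begin{equation} \label{eq:dev}
4P_i\Pr[i\text{ is matched}]+\sum_j\E[m_j\one_{M_j}]\le P_i .
\end{equation}
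Hence $\Pr[i\text{ is matched}]\le1/4$.
(If $P_i=0$, this probability is zero, because $m_j>0$ on $M_j$.)

Compare this run with the run in which $i$ is benched and all other randomness is the same.
By the last claim of Lemma~\ref{lem:search} and induction over turns, the other posters receive the same calls in both runs for as long as $i$ is unmatched.
Let $\theta_j$ be the quantity $\max\{0,\max_{k}(\kappa_{jk}+\hat b_{kj})\}$ at the turn of $j$ in the benched run.
In equilibrium $i$ is benched with probability $1/3$, so Lemma~\ref{lem:search} gives $\E[\theta_j\mid t_j]\le3S_j(t_j)$.
By Markov's inequality, $\Pr[\theta_j\ge y_j\mid t_j]\le1/4$.

Let $C_j$ be the event that $\theta_j<y_j$ and that $i$ is unmatched when the turn of $j$ begins.
What happens before that turn is independent of $t_j$, so $\Pr[C_j\mid t_j]\ge1/2$.
Given $t_j$, the event $C_j$ is independent of $(v_{ij},v_{ji})$.
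This is because neither value is inspected before that turn, and neither enters $\theta_j$.

Suppose that $C_j$ holds and $X_{ji}+\beta_{ij}(X_{ij})\ge0$.
Then $\kappa_{ji}+\hat b_{ij}\ge y_j>\theta_j$, so $M_j$ holds by Lemma~\ref{lem:search}.
Therefore $\E[m_j\one_{M_j}]\ge\frac12\E[\Pi_{ij}(X_{ij})]$, and \eqref{eq:dev} completes the proof.
\end{proof}

\begin{theorem} \label{thm:one}
With one-sided inspection and real offers, every straightforward equilibrium of the Posted Match has $\Welf\ge\Opt/48$.
For bipartite graphs the bound is $\Opt/24$.
With grid offers a straightforward equilibrium exists, and these bounds weaken by at most $n\eta/24$.
\end{theorem}
\begin{proof}
Fix the sides, and let $M$ range over matchings between them.
Since every $y_i$ is nonnegative,
\begin{align*}
\E\max_M\sum_{\{i,j\}\in M}(\kappa_{ij}+\kappa_{ji})
&\le\sum_i\E y_i+\sum_{\{i,j\}}\E(X_{ij}+X_{ji})^+ \\
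&\le\sum_i\E y_i+2\sum_i\sum_j\E\Pi_{ij}(X_{ij}) &&\text{Lemma \ref{lem:bilateral}}\\
&\le\sum_i\E[8P_i+12S_i]+n\eta &&\text{Lemma \ref{lem:deviation}}\\
&=24\,\Welf+n\eta &&\text{by \eqref{eq:welf}.}
\end{align*}
For a bipartite graph the left side is at least $\Opt$, by \eqref{eq:opt}.
For a general graph each edge joins the two sides with probability $1/2$, so the left side is at least $\Opt/2$ on average.
With real offers, let $\eta\to0$.
\end{proof}

\section{Two-Sided Search} \label{sec:two}

We now let both endpoints search.
We first show that two natural classes of mechanisms fail, and then construct one that succeeds.

\subsection{Failure of simple mechanisms}

In the Marshallian Match, an agent receives no information until she is matched.
The next example is in the spirit of the algorithmic impossibilities of \citet{bw24}.

\begin{proposition} \label{prop:mm}
There is a single edge with $\Opt>0$ on which every strategy profile of the Marshallian Match has $\Welf\le0$.
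\end{proposition}
\begin{proof}
Agent 1 inspects for free, and her value is $0$ with probability $1/4$ and $-4$ otherwise.
Agent 2 inspects at cost $1$, and her value is $4$ or $-4$ with equal probability.
A planner who inspects the second box only after seeing $0$ in the first obtains $1/4$.

In the Marshallian Match, agent 2 effectively decides in advance whether she will inspect if she remains unmatched.
If she plans to, then she pays $1$ for sure, and the expected match value is at most $4\cdot\frac14\cdot\frac12$.
If she does not, then any match is independent of her value and contributes at most $-1$ in expectation.
\end{proof}

Communication alone does not help.
Call a mechanism \emph{walk-away} if it has two properties.
First, money changes hands only at a match, with no subsidy.
Second, before a match is final each agent sees her payment, may inspect, and may end the process unmatched.

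\begin{proposition} \label{prop:holdup}
There is a single edge with $\Opt>0$ on which every Bayes-Nash equilibrium of every walk-away mechanism has $\Welf\le0$.
\end{proposition}
\begin{proof}
Agent 1 has cost $0.045$, and her value is $0$ with probability $0.01$ and $-1000$ otherwise.
Agent 2 has cost $1$, and her value is $4$ or $8$ with equal probability.
Inspecting in this order yields $-0.045+0.01\cdot5>0$.

Fix an equilibrium.
A matched agent pays for inspection in any case, so she could inspect before accepting at no loss.
Hence no matched agent pays more than her value, and a match occurs only if agent 1 has value $0$.

For $v\in\{4,8\}$, let $q_v$ be the probability that there is a match and agent 2 has value $v$.
Let $T_v$ be her expected payment on this event.
Then $T_4\le4q_4$.
She could treat an observed $8$ as a $4$, so $8q_8-T_8\ge8q_4-T_4$.
Together these give $T_4+T_8\le8q_8$.

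Let $I$ be the probability that agent 1 inspects, and $J$ the probability that agent 2 is the first to inspect.
Both values are independent of who inspects first, so $q_8\le(I+J)/200$.
The utility of agent 1 is nonnegative and at most $0.04(I+J)-0.045I$, so $I\le8J$.
Thus $\Welf\le 8\cdot0.01\,I-J\le0$.
\end{proof}

This is a hold-up problem: the second inspector keeps a rent that the first needs in order to recover her cost.
We therefore let agents decline at the start, after learning their types, and bind them from then on.

\subsection{Model and statement}

We generalize boxes.
For each neighbor $j$, agent $i$ has a private \emph{local type} $t_{ij}$, which specifies a finite Markov decision process with a bounded horizon.
Each state has a real \emph{match value}.
Each action has a nonnegative cost and leads to a random state that only $i$ observes.
She may act covertly at any time.
The mechanism may also convene a bounded number of \emph{interviews} on an edge.
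An interview is an action taken in both endpoints' processes at once, with independent private outcomes.

An agent's \emph{payoff} on an edge is the match value of her state when the edge is matched (zero if it is not), minus her costs on that edge.
Her utility is her total payoff minus her payment.
A box is a process with one action whose start state has match value $\E v-r$.
Changing this value to $\E v$ makes inspection optional.

We assume that the local types have finite support and are all mutually independent.
This holds in particular when the processes are common knowledge, as in \citet{bw24}.

\begin{theorem} \label{thm:two}
There is a mechanism whose payments always sum to zero and which has a Bayes-Nash equilibrium with the following properties.
Every type of every agent has nonnegative expected utility, and $\Welf\ge\Opt/32$.
For bipartite graphs the bound is $\Opt/16$.
\end{theorem}

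\subsection{The Scripted Match}

\paragraph{Local protocols.}
Fix an optimal planner.
For an edge $e=\{i,j\}$, define a protocol $Q_e$ as follows.
Ask $i$ and $j$ for their local types on $e$.
Run the planner, simulating the local types and outcomes on all other edges.
Whenever the planner wants an action on $e$, request it and ask for the resulting state.
Match $i$ and $j$ if the planner does.

Under honest play, let $x_e$ be the probability of a match, and let $a_{ie}$ be the expected payoff of $i$.
Delete any edge with $a_{ie}+a_{je}<0$. Then
\begin{equation} \label{eq:lp}
\sum_{e=\{i,j\}}(a_{ie}+a_{je})\ge\Opt, \qquad \sum_{e\ni i}x_e\le1\quad\text{for all } i .
\end{equation}

The \emph{script} is the law of honest messages in $Q_e$.
The reported local type follows its prior, and each reported state follows the transition law implied by the earlier reports.
The mechanism accepts only messages that have positive probability under the script.
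A \emph{robot} draws her messages from the script.

\paragraph{The value of self-selection.}
Consider agent $i$ with only her process on $e$, and with her local type drawn from its prior.
In a \emph{local strategy} she may act covertly and then decide whether to \emph{join} $Q_e$ against a robot.
If she joins, she may act and report as she likes.
The strategy \emph{follows the script} if, conditional on joining and averaged over her private information, her messages have the scripted law.

Among local strategies that follow the script and join with probability exactly $1/4$, let $\bar a_{ie}/4$ be the largest expected payoff.
These strategies form a polytope.
It is nonempty because she can join at random and be honest.

\begin{lemma} \label{lem:local}
A local strategy that follows the script and joins with probability $\gamma\ge1/4$ has expected payoff at most $\gamma\,\bar a_{ie}$.
\end{lemma}
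\begin{proof}
Use it with probability $1/(4\gamma)$ and otherwise do nothing.
The result follows the script and joins with probability $1/4$.
\end{proof}

\paragraph{The mechanism.}
\begin{enumerate}
\item Independent public fair coins make each agent a \emph{sponsor} or a \emph{responder}.
In a bipartite graph, a single coin makes one side sponsors and the other responders.
\item Each agent privately says whether she \emph{enters}.
An edge is \emph{live} if it joins a sponsor and a responder who have both entered.
\item The edges are considered in a fixed order.
An edge $e$ is \emph{reached} if neither endpoint is yet marked.
\begin{itemize}
\item If $e$ is reached and live, the sponsor is asked to say \emph{go} or \emph{pass}.
After \emph{go}, the two endpoints play $Q_e$.
If it ends in a match, they are matched and both are marked.
\item If $e$ is reached and not live, the mechanism privately simulates this step.
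It draws \emph{go} with probability $1/4$ and then runs $Q_e$ between robots.
A simulated match marks both endpoints but matches nobody.
\end{itemize}
\item An agent who entered pays an amount $p_i$, defined below, that depends on her \emph{view}, meaning everything she has said and been told.
An agent who did not enter pays nothing.
\end{enumerate}
Agents are told only about their own part in live edges.
The marks ensure that the outcome is a matching.
We first obtain a nonnegative expected revenue, and balance the budget exactly at the end.

Extend the script by having a sponsor say \emph{go} with probability $1/4$, whatever has happened before.
Call a strategy \emph{scripted at rate $c$} if the agent enters with probability $c$ and, at each view, her next message has the scripted law after averaging over her private information.

Private randomness is independent across agents.
So the probability of a record of all messages and coins is a product of the coin probabilities and one factor per agent, which depends only on her view.
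It follows that, whatever the others do, a scripted agent is indistinguishable to them from a robot who enters with probability $c$.

\begin{lemma} \label{lem:reach}
If all agents are scripted, then conditional on the roles and on who enters, edge $e$ is reached with a probability $\rho_e\ge1/2$ that depends only on $e$.
Moreover, when a sponsor uses any strategy against robots, the law of her view and payoff does not depend on the rates of the other sponsors.
\end{lemma}
\begin{proof}
A live edge between robots creates marks with the same law as a simulated edge.
This proves that $\rho_e$ depends only on $e$, and it proves the second claim.
An edge $f$ creates marks with probability at most $x_f/4$.
By \eqref{eq:lp}, each endpoint of $e$ is therefore marked before $e$ with probability at most $1/4$.
\end{proof}

\subsection{Payments and the welfare guarantee}

\paragraph{Intuition.}
An honest endpoint is worth $a_{ie}$ per meeting, and a self-selected one is worth $\bar a_{ie}$.
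If half of a responder's mass is admitted, market-clearing prices collect at least $2a_{ie}-\bar a_{ie}$ per meeting.
We pass this amount on to the sponsor, who also earns her own self-selected value.
The terms $\bar a$ cancel when the roles are exchanged.

\paragraph{Two linear programs.}
Fix the roles.
For agent $i$, replace every other responder by a robot with rate $1/2$, and every other sponsor $k$ by a robot with a rate $c_k$ to be determined.
A mixed strategy $s$ specifies all of her messages and covert actions, as functions of her type and observations.
Let $V_i(s)$ be her expected total payoff.
Let $\mu_i(s)$ be the vector of probabilities of her final views, restricted to those in which she entered.
Both are linear on the simplex of mixed strategies.
Let $z_i$ be the corresponding vector for a robot who always enters.

The equation $\mu_i(s)=cz_i$ says that $s$ is scripted at rate $c$ on all views that can arise against these robots.
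At any other view, we let her draw messages from the script and we set her payment to zero.

For a sponsor $i$, define
\[ R_i=\sum_{e=\{i,j\}:\ j\text{ responder}}\frac{\rho_e}{8}\,(2a_{je}-\bar a_{je}), \]
and let $(s_i,c_i)$ solve
\begin{equation} \label{eq:sponsor}
\max_{s,\,c}\ V_i(s)+cR_i\quad\text{subject to}\quad\mu_i(s)=cz_i .
\end{equation}
By Lemma~\ref{lem:reach}, this program does not depend on the other sponsors' rates, so it determines every $c_i$.
Then, for a responder $j$, let $s_j$ solve
\begin{equation} \label{eq:responder}
\max_s\ V_j(s)\quad\text{subject to}\quad\mu_j(s)=z_j/2 .
\end{equation}
Both programs are feasible and bounded.
Let the payment vector $p_i$ consist of optimal dual multipliers for the equality constraints in the program of $i$.
By linear programming duality, for every agent $i$,
\begin{equation} \label{eq:br}
s_i\ \text{maximizes}\ V_i(s)-\langle p_i,\mu_i(s)\rangle\ \text{over all strategies } s .
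\end{equation}
For a sponsor, the variable $c$ is otherwise unconstrained, so we also have $\langle p_i,z_i\rangle=-R_i$.

\begin{lemma} \label{lem:eq}
The profile $(s_i)_{i\in V}$ is a Bayes-Nash equilibrium in which every type has nonnegative expected utility.
\end{lemma}
\begin{proof}
The other agents are scripted, so $i$ faces exactly the robots of her program, and the objective in \eqref{eq:br} is her expected utility.
Strategies may depend on her type, so $s_i$ is optimal for each type.
Each type can obtain zero by staying out.
\end{proof}

\begin{lemma} \label{lem:budget}
The expected total payment is nonnegative.
\end{lemma}
\begin{proof}
Fix a responder $j$.
In this proof, sums run over her edges $e=\{i,j\}$ to sponsors.
Let $s^\circ$ be the strategy that always enters and is honest.
Her local types are independent, so $\mu_j(s^\circ)=z_j$.
By Lemma~\ref{lem:reach},
\[ V_j(s^\circ)=\sum_e\frac{c_i\rho_e}{4}\,a_{je}. \]

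Next we bound her payoff on $e$ under $s_j$.
Draw the robot $i$'s choice of \emph{go} or \emph{pass} on $e$ in advance.
Let $F$ be the event that $i$ enters and this choice is \emph{go}, so that $\Pr[F]=c_i/4$.
Outside $F$, the edge is not matched, and her payoff on it is at most zero.

Conditional on $F$, her behavior on $e$ is a local strategy.
She privately simulates her other edges and the rest of the market, conditional on $F$, and joins when $Q_e$ would begin.
Any actions on $e$ after the meeting only add costs and can be dropped.
Because $s_j$ is scripted at rate $1/2$, this local strategy follows the script and joins with probability $\rho_e/2\ge1/4$.
By Lemma~\ref{lem:local}, its payoff is at most $\rho_e\bar a_{je}/2$.
Her payoff on edges to other responders is at most zero. Hence
\[ V_j(s_j)\le\sum_e\frac{c_i\rho_e}{8}\,\bar a_{je}. \]

Comparing $s_j$ with $s^\circ$ in \eqref{eq:br} gives
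$V_j(s_j)-\frac12\langle p_j,z_j\rangle\ge V_j(s^\circ)-\langle p_j,z_j\rangle$.
So her expected payment satisfies
\[ \tfrac12\langle p_j,z_j\rangle\ \ge\ V_j(s^\circ)-V_j(s_j)\ \ge\ \sum_e\frac{c_i\rho_e}{8}\,(2a_{je}-\bar a_{je}). \]
Summed over responders, the right side is $\sum_ic_iR_i$.
Each sponsor $i$ has expected payment $c_i\langle p_i,z_i\rangle=-c_iR_i$.
\end{proof}

\begin{lemma} \label{lem:sponsor}
The expected utility of a sponsor $i$ is at least
\[ \sum_{e=\{i,j\}:\ j\text{ responder}}\frac{\rho_e}{8}\,(\bar a_{ie}+2a_{je}-\bar a_{je}). \]
\end{lemma}
\begin{proof}
Her expected utility is $V_i(s_i)+c_iR_i$, which is the optimal value of \eqref{eq:sponsor}.
Consider the following strategy.
She always enters, and she leaves each process untouched until she is asked about its edge $e$.
She then runs the local strategy that attains $\bar a_{ie}/4$, saying \emph{go} when it joins.

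Her local type on $e$ is independent of everything that has happened before.
So this strategy is scripted at rate $1$, and it earns $\bar a_{ie}/4$ conditional on her being asked about $e$.
By Lemma~\ref{lem:reach}, she is asked with probability $\rho_e/2$.
The strategy is thus feasible in \eqref{eq:sponsor} with $c=1$, and its objective value is $\sum_e\rho_e\bar a_{ie}/8+R_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemmas~\ref{lem:eq} and~\ref{lem:budget}, welfare is at least the total utility of the sponsors.
For an edge $\{i,j\}$, each of the two ways to have one sponsor and one responder has probability $1/4$.
The numbers $\rho_e$, $a_{ie}$ and $\bar a_{ie}$ do not depend on the roles.
Averaging Lemma~\ref{lem:sponsor} over the roles gives
\begin{align*}
\Welf&\ge\frac14\sum_{e=\{i,j\}}\frac{\rho_e}{8}\Big[(\bar a_{ie}+2a_{je}-\bar a_{je})+(\bar a_{je}+2a_{ie}-\bar a_{ie})\Big]\\
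&=\sum_{e=\{i,j\}}\frac{\rho_e}{16}\,(a_{ie}+a_{je})\ \ge\ \frac{\Opt}{32},
\end{align*}
using $\rho_e\ge1/2$, $a_{ie}+a_{je}\ge0$ and \eqref{eq:lp}.
In a bipartite graph the probability $1/4$ becomes $1/2$.

It remains to balance the budget.
Fix the roles, and list all messages and mechanism coins in order, beginning with the entry decisions.
Let $Z_k$ be the expected total payment given the first $k$ items, when all later messages are drawn by robots with the equilibrium rates.
The realized total payment is $Z_0$ plus the sum of the increments $Z_k-Z_{k-1}$, and $Z_0\ge0$ by Lemma~\ref{lem:budget}.

Share $Z_0$ equally among the agents.
Give each increment caused by a message of agent $i$ to agent $i+1$ (modulo $n$), and give each increment caused by a coin to agent $1$.
The payments now always sum to zero.
Whatever an agent's type and strategy, every increment that she receives has conditional mean zero, because it is caused by a coin or by a scripted agent.
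So the equilibrium and its welfare are unchanged, and no type's expected utility decreases.
\end{proof}

\subsection{Discussion: correlation across edges} \label{sec:discussion}

Independence across an agent's edges is used in two places.
It makes honest play scripted in Lemma~\ref{lem:budget}, and it lets a sponsor combine her local strategies in Lemma~\ref{lem:sponsor}.

The second use appears to be the harder one to remove.
Consider a rare type who is eager to match with every neighbor.
As a responder she may meet few sponsors, so her rent adds up across edges.
As a sponsor she can be matched only once, so the surplus she creates does not add up, and the cancellation fails.
The Posted Match avoids this difficulty because an extra acceptance of a posted offer never hurts the poster.
Prices on whole conversations have no such monotonicity.

\begin{openprob}
With two-sided search and arbitrary correlation among each agent's local types, can a budget-balanced, interim individually rational mechanism attain a constant fraction of $\Opt$?
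\end{openprob}

\section{Conclusion and Future Work}

Negative values do not prevent a market from coordinating costly search, but they change what is required of it.
If one endpoint of each edge is informed, posted offers and a dominant strategy for searchers are enough.
If both endpoints search, the mechanism must pass information between them, and it must bind them before they learn their values.
Once it does, a constant fraction of the first best is attainable for arbitrary independent search processes.

\paragraph{Future work.}
We have not optimized the constants, and we do not know whether hidden search pushes the best possible factor below $1/2$.
It would be valuable to make the Scripted Match efficient, since its payments come from exponentially large linear programs.
It also remains to find a prior-free mechanism for two-sided search whose guarantee holds in all reasonable equilibria.
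Propositions~\ref{prop:mm} and~\ref{prop:holdup} show two features that any such mechanism must have.

\end{document}
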